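\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\law}{\xrightarrow{\text{\rm Law}}}

\begin{document}

\title[A short proof of two Fourth Moment Theorems]{Classical and free Fourth Moment Theorems for homogeneous sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider normalized homogeneous sums of fixed degree $d\geq 2$ in independent copies of a centered random variable $X$ with unit variance. Nourdin, Peccati, Poly and Simone proved that, if $\E[X^3]=0$ and $3\leq\E[X^4]<\infty$, then such sums are asymptotically Gaussian exactly when their fourth moments tend to $3$, and that this convergence is universal. They also proved a free counterpart. We give a short proof of both results that uses orthogonality, the Cauchy--Schwarz inequality and the moment-cumulant formula. It relies on no earlier Fourth Moment Theorem, invariance principle or hypercontractive estimate. The classical hypothesis is weakened along the way to $\E[X^4]\geq 3+\E[X^3]^2$.
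\end{abstract}

\section{Introduction}

\subsection{Overview}
A \emph{Fourth Moment Theorem} deduces a Central Limit Theorem (CLT) from the convergence of fourth moments. For homogeneous sums in independent random variables, such a statement can hold or fail depending on the law of the entries. Nourdin, Peccati, Poly and Simone \cite{NPPS} showed that it holds if the entries have zero third cumulant and non-negative fourth cumulant. The CLT is then \emph{universal}: it survives a change in the law of the entries. For freely independent entries they reached the same conclusions, with no condition on the third cumulant.

The proofs in \cite{NPPS} compare the fourth moment of the sum with that of its Gaussian or semicircular version, by an enumeration of partitions. They then invoke the Fourth Moment Theorems of \cite{NP,KNPS}, the universality theorems of \cite{NPR,DN} and, in the classical case, hypercontractivity. The purpose of this note is to prove the same results directly.

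\subsection{Goals}
We attach to the kernel $f$ of a homogeneous sum $F$ a single number $\delta(f)$, the largest norm of its non-trivial contractions, and we prove two facts.
\begin{enumerate}
\item[\bf (I)] The fourth moment of $F$ exceeds its target value by at least $\delta(f)^2$. This follows by expanding $F^2$ along an orthogonal family.
\item[\bf (II)] Whatever the law of the entries, each term in the expansion of a moment of $F$ either contributes to the Gaussian (or semicircular) moment, or is $O(\sqrt{\delta(f)})$. This follows from the Cauchy--Schwarz inequality.
\end{enumerate}
Since {\bf (II)} applies to every law, the CLT and its universality are obtained in one step, and the same estimate serves in the classical and free settings. It also justifies the truncation that is needed when only four moments are finite.

\subsection{Some history}
The following works are the closest to ours.
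\begin{itemize}
\item[--] De Jong \cite{dJ} proved a fourth moment criterion for multilinear forms under an additional Lindeberg-type condition. Nualart and Peccati \cite{NP} proved the unconditional theorem on Wiener chaos, and Kemp, Nourdin, Peccati and Speicher \cite{KNPS} proved it on Wigner chaos. The count of permutations in Proposition \ref{p:class} comes from \cite{NP}.

\item[--] Universality was obtained in \cite{NPR} from the invariance principle of \cite{MOO}, and in \cite{DN} from a free version of that principle. Poisson entries are treated in \cite{PZ}. Multidimensional versions of \cite{NPPS} are proved, under stronger integrability assumptions, in \cite{NPPS2} and by Koike \cite{Ko}, who also covers Gamma entries.

\item[--] Bounding a fourth moment from below through the top-degree component of the square is a device used on the Poisson space by D\"obler and Peccati \cite{DP} and by D\"obler, Vidotto and Zheng \cite{DVZ}. Here it is applied to the orthogonal polynomials of a general law.

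\item[--] For Gaussian or semicircular entries, proofs by the method of moments are known: see \cite{KNPS}, Nourdin \cite{No} and Jones \cite[Appendix B]{Jo}. Step {\bf (II)} follows their pattern. It differs in allowing blocks of size three or more, which is what makes an invariance principle unnecessary. The distinction between regular and irregular diagrams is taken from Breuer and Major \cite{BM}, and Lemma \ref{l:cs} is an elementary case of the generalized H\"older inequality (see \cite{Fi}).
\end{itemize}

\subsection{Plan}
The results are stated in Section 2. Section 3 establishes {\bf (I)} and {\bf (II)}, and Section 4 deduces the theorems. Section 5, which is not needed for these proofs, records a consequence for thresholds in the free case.

\section{Framework and main results}

\subsection{Admissible kernels}
Fix $d\geq 2$ and write $[n]=\{1,\dots,n\}$. For a function on a finite set, $\|\cdot\|$ is the $\ell^2$ norm.

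\begin{defn}
A kernel $f:[n]^d\to\R$ is \emph{admissible} if it is symmetric, vanishes whenever two of its arguments are equal, and satisfies $\|f\|=1$. Its \emph{contractions} are the functions
\[
M_k(u,v)=\sum_{w\in[n]^{d-k}}f(u,w)f(v,w),\qquad u,v\in[n]^k,\quad 0\leq k\leq d.
\]
Thus $M_0=1$ and $\|M_d\|=1$. We set $\delta(f)=\max_{1\leq k\leq d-1}\|M_k\|$.
\end{defn}

The kernels called admissible in \cite{NPPS} are the functions $f/\sqrt{d!}$. The sums below are those of \cite{NPPS}, normalized to have unit variance. In both settings, we call a random variable \emph{standardized} if it has mean $0$ and variance $1$.

\subsection{Main result in the commutative case}
Given independent copies $X_1,X_2,\dots$ of a real random variable $X$, put
\[
Q_X(f)=\frac{1}{\sqrt{d!}}\sum_{i\in[n]^d}f(i)\,X_{i_1}\cdots X_{i_d}.
\]

\begin{thm}\label{t:class}
Let $X$ be standardized, with $3+\E[X^3]^2\leq\E[X^4]<\infty$. For any sequence of admissible kernels $f_n:[n]^d\to\R$, the following are equivalent as $n\to\infty$:
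\begin{enumerate}
\item[(i)] $Q_X(f_n)\law\mathcal N(0,1)$;
\item[(ii)] $Q_Z(f_n)\law\mathcal N(0,1)$ for every standardized $Z$;
\item[(iii)] $\E[Q_X(f_n)^4]\to3$;
\item[(iv)] $\delta(f_n)\to0$.
\end{enumerate}
\end{thm}

When $\E[X^3]=0$ this contains \cite[Theorem 2.3]{NPPS}. The Fourth Moment Theorem there is (iii)$\to$(i), and universality is (i)$\to$(ii) with $Z$ Gaussian. The hypothesis also holds for standardized Poisson and Gamma variables.

\subsection{Main result in the non-commutative case}
Let $(\mathcal A,\ph)$ be a unital $*$-algebra with a state. Random variables are self-adjoint elements of $\mathcal A$, and convergence in law means convergence of all moments; see \cite{NS}. We write $\mathcal S(0,1)$ for the standard semicircular law. Given freely independent copies $Y_1,Y_2,\dots$ of $Y$, put
\[
R_Y(f)=\sum_{i\in[n]^d}f(i)\,Y_{i_1}\cdots Y_{i_d}.
\]
This element is self-adjoint because $f$ is symmetric.

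\begin{thm}\label{t:free}
Let $Y$ be standardized, with $\ph(Y^4)\geq2$. For any sequence of admissible kernels $f_n:[n]^d\to\R$, the following are equivalent as $n\to\infty$:
\begin{enumerate}
\item[(i)'] $R_Y(f_n)\law\mathcal S(0,1)$;
\item[(ii)'] $R_Z(f_n)\law\mathcal S(0,1)$ for every standardized non-commutative $Z$;
\item[(iii)'] $\ph(R_Y(f_n)^4)\to2$;
\item[(iv)'] $\delta(f_n)\to0$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.6]{NPPS}.

\section{Combinatorial estimates for moments}

Throughout this section, $f$ is an admissible kernel on $[n]^d$.

\subsection{The fourth moment in the commutative case}

\begin{prop}\label{p:class}
If $X$ is as in Theorem \ref{t:class}, then
\[
\E[Q_X(f)^4]\geq 3+\sum_{k=1}^{d-1}\binom dk^2\|M_k\|^2\geq 3+\delta(f)^2.
\]
\end{prop}

\begin{proof}
Let $h_0=1$, $h_1(x)=x$ and $h_2(x)=x^2-\E[X^3]x-1$. These polynomials are orthogonal for the law of $X$, and
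\[
\E[h_2(X)^2]=\E[X^4]-\E[X^3]^2-1\geq2.
\]
Hence the products $H_\alpha=\prod_jh_{\alpha_j}(X_j)$, for $\alpha\in\{0,1,2\}^n$, are orthogonal, and $\E[H_\alpha^2]\geq\alpha!:=\prod_j\alpha_j!$.

Put $F=Q_X(f)$ and $g=f\otimes f$. Say that $i\in[n]^{2d}$ has type $\alpha$ if each $j\in[n]$ occurs $\alpha_j$ times in $i$. Since $f$ vanishes on diagonals,
\[
F^2=\sum_{\substack{\alpha\in\{0,1,2\}^n\\|\alpha|=2d}}c_\alpha\prod_jX_j^{\alpha_j},\qquad c_\alpha=\frac1{d!}\sum_{i\text{ of type }\alpha}g(i).
\]
The monomial $\prod_jX_j^{\alpha_j}$ equals $H_\alpha$ plus a combination of $H_\beta$ with $|\beta|<|\alpha|$. So, in the orthogonal expansion of $F^2$, the coefficient of $H_\alpha$ is $c_\alpha$ when $|\alpha|=2d$. The constant term is $\E[F^2]=1$. Discarding all other terms,
\[
\E[F^4]\geq1+\sum_{|\alpha|=2d}\alpha!\,c_\alpha^2=1+\frac1{d!^2}\sum_{\pi\in\mathfrak S_{2d}}\sum_{i\in[n]^{2d}}g(i)\,g(i\circ\pi).
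\]
The equality holds because, if $i$ has type $\alpha$, then $i\circ\pi$ runs $\alpha!$ times through each tuple of that type.

There are $d!^2\binom dk^2$ permutations $\pi$ that send exactly $k$ elements of $[d]$ outside $[d]$. For each of them, by the symmetry of $f$, the sum over $i$ equals
\begin{equation}\label{e:square}
\sum_{u,v\in[n]^k}\ \sum_{w,w'\in[n]^{d-k}}f(u,w)f(v,w')f(v,w)f(u,w')=\|M_k\|^2.
\end{equation}
The values $k=0$ and $k=d$ contribute $1$ each, and the claim follows.
\end{proof}

\subsection{The fourth moment in the non-commutative case}
Call $a_1\cdots a_p$ a \emph{reduced product} if each $a_l$ is a centered polynomial in one variable $Y_{j_l}$, with $j_l\neq j_{l+1}$. For two reduced products, $\ph\big((b_1\cdots b_q)^*a_1\cdots a_p\big)$ vanishes unless their index sequences coincide, and then it equals $\prod_l\ph(b_l^*a_l)$. This standard fact \cite[Lecture 5]{NS} follows from the definition of freeness, by centering $b_1^*a_1$ and using induction.

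\begin{prop}\label{p:free}
Let $Y$ be standardized, and let $D_k$ be the sum of $M_k(u,v)^2$ over the pairs $(u,v)$ with $u_k=v_k$. Then
\begin{equation}\label{e:free}
\ph(R_Y(f)^4)=2+\sum_{k=1}^{d-1}\|M_k\|^2+\big(\ph(Y^4)-2\big)\sum_{k=1}^dD_k.
\end{equation}
In particular, $\ph(R_Y(f)^4)\geq2+\delta(f)^2$ if $\ph(Y^4)\geq2$.
\end{prop}

\begin{proof}
Put $A_k=\sum_{u,v}M_k(u,v)\,Y_{u_1}\cdots Y_{u_k}Y_{v_k}\cdots Y_{v_1}$, so that $A_0=1$ and $A_d=R_Y(f)^2$. Summing $M_k(u,v)$ over $u_k=v_k$ gives $M_{k-1}$. Writing $A_d-A_0=\sum_k(A_k-A_{k-1})$, we therefore get
\[
R_Y(f)^2=1+\sum_{k=1}^d\sum_{u,v\in[n]^k}M_k(u,v)\,W_{u,v},
\]
where
\[
W_{u,v}=Y_{u_1}\cdots Y_{u_{k-1}}\big(Y_{u_k}Y_{v_k}-\mathbf 1_{\{u_k=v_k\}}\big)Y_{v_{k-1}}\cdots Y_{v_1}.
\]
If $M_k(u,v)\neq0$, then neither $u$ nor $v$ has a repetition, so $W_{u,v}$ is a reduced product. When $u_k\neq v_k$, it has length $2k$ and squared norm $1$. When $u_k=v_k$, it has length $2k-1$, middle factor $Y_{u_k}^2-1$, and squared norm $\ph(Y^4)-1$. Its index sequence determines $(k,u,v)$, so the expansion is orthogonal. Pythagoras' theorem and $\|M_d\|=1$ give \eqref{e:free}.
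\end{proof}

Identity \eqref{e:free} is equivalent to \cite[Proposition 3.2]{NPPS} combined with the semicircular formula of \cite{KNPS}.

\subsection{Moments of every order}
Split $[md]$ into $m$ consecutive intervals of length $d$, called \emph{rows}. A \emph{diagram} is a partition of $[md]$ whose blocks have at least two elements and meet each row at most once. Let $\mathcal D_m$ be the set of diagrams. For $\sigma\in\mathcal D_m$, define
\[
T_\sigma(f)=\sum_i f(i_1,\dots,i_d)\cdots f(i_{(m-1)d+1},\dots,i_{md}),
\]
where $i\in[n]^{md}$ is constant on each block of $\sigma$. There is thus one summation variable per block and one factor per row.

Let $X^{(1)},\dots,X^{(m)}\in L^m$ be centered, and build the sums $Q_{X^{(p)}}(f)$ from independent copies of the vector $(X^{(1)},\dots,X^{(m)})$. Let $Y$ be a centered non-commutative variable. The classical and free moment-cumulant formulae (\cite[Chapter 3]{PT} and \cite[Lecture 11]{NS}) give
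\begin{align}
\E\Big[\prod_{p=1}^mQ_{X^{(p)}}(f)\Big]&=d!^{-m/2}\sum_{\sigma\in\mathcal D_m}\chi_\sigma(X^{(1)},\dots,X^{(m)})\,T_\sigma(f),\label{e:mc}\\
\ph(R_Y(f)^m)&=\sum_{\sigma\in\mathcal D_m\text{ non-crossing}}\kappa_\sigma(Y)\,T_\sigma(f).\label{e:mf}
\end{align}
Here $\chi_\sigma$ is the product, over the blocks $b$ of $\sigma$, of the joint cumulant of those $X^{(p)}$ for which $b$ meets row $p$. Likewise, $\kappa_\sigma(Y)$ is the product of the free cumulants $\kappa_{|b|}(Y)$.

Indeed, mixed cumulants of (freely) independent variables vanish, which forces $i$ to be constant on blocks. Singletons contribute nothing because the variables are centered. Blocks that meet a row twice contribute nothing because $f$ vanishes on diagonals. For the same reason no index occurs more than $m$ times, so $m$ finite moments suffice in \eqref{e:mc}.

\begin{lem}\label{l:cs}
Let $g_1,\dots,g_m$ be real functions, each having as arguments some of the variables $x_1,\dots,x_p\in[n]$. If every variable is an argument of at least two of them, then $\sum_{x\in[n]^p}\prod_l|g_l|\leq\prod_l\|g_l\|$.
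\end{lem}

\begin{proof}
Sum first over $x_p$. Among the functions involving $x_p$, apply the Cauchy--Schwarz inequality to two, and use $|g_l|\leq(\sum_{x_p}g_l^2)^{1/2}$ for the rest. Each of them is thereby replaced by $(\sum_{x_p}g_l^2)^{1/2}$, a function of the remaining variables with the same norm. Conclude by induction on $p$.
\end{proof}

A diagram is \emph{regular} if the rows can be grouped in pairs so that each block consists of one element from each row of a pair.

\begin{prop}\label{p:diag}
For every $\sigma\in\mathcal D_m$ one has $|T_\sigma(f)|\leq1$. Moreover, $T_\sigma(f)=1$ if $\sigma$ is regular, and $|T_\sigma(f)|\leq\sqrt{\delta(f)}$ otherwise.
\end{prop}

\begin{proof}
The first bound is Lemma \ref{l:cs}. If $\sigma$ is regular, each pair of rows contributes a factor $\|f\|^2=1$. If it is not, there are two cases.

\underline{Case 1:} some block has size $q\geq3$. Fix the value $j$ of its variable and apply Lemma \ref{l:cs} to the other variables. Since $\sum_j\|f(j,\cdot)\|^2=1$ and $\|f(j,\cdot)\|^2=M_1(j,j)\leq\delta(f)$,
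\[
|T_\sigma(f)|\leq\sum_j\|f(j,\cdot)\|^q\leq\max_j\|f(j,\cdot)\|\leq\sqrt{\delta(f)}.
\]

\underline{Case 2:} all blocks have size two. As $\sigma$ is not regular, some two rows share exactly $d-k$ blocks, with $1\leq k\leq d-1$. Summing over these $d-k$ variables merges the two factors into $M_k$. Each remaining variable still occurs in two factors, so Lemma \ref{l:cs} gives $|T_\sigma(f)|\leq\|M_k\|$. Hence $|T_\sigma(f)|\leq\min(1,\delta(f))\leq\sqrt{\delta(f)}$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{t:class}}
For a standardized $Z$ and $K$ large, let $Z^K$ be the bounded variable obtained by standardizing $Z\mathbf 1_{\{|Z|\leq K\}}$. We claim that, if $p\in\{2,4\}$ and $Z\in L^p$, then
\begin{equation}\label{e:trunc}
\lim_{K\to\infty}\ \sup_{f\text{ admissible}}\E\big[(Q_Z(f)-Q_{Z^K}(f))^p\big]=0.
\end{equation}
By the binomial theorem and \eqref{e:mc}, the expectation equals
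\[
d!^{-p/2}\sum_{\sigma\in\mathcal D_p}T_\sigma(f)\sum_{j=0}^p(-1)^j\binom pj\chi_\sigma(\underbrace{Z^K,\dots,Z^K}_{j},Z,\dots,Z).
\]
The inner sum does not depend on $f$. Since $Z^K\to Z$ in $L^p$, it tends to $\chi_\sigma(Z,\dots,Z)\sum_j(-1)^j\binom pj=0$. As $|T_\sigma(f)|\leq1$, the claim follows.

We now prove (iii)$\to$(iv)$\to$(ii)$\to$(i)$\to$(iii). The first implication is Proposition \ref{p:class}, and the third is trivial.

\smallskip
\emph{Proof of} (iv)$\to$(ii). Suppose first that $Z$ is bounded. A regular diagram has $\chi_\sigma=1$, and each pairing of the $m$ rows arises from $d!^{m/2}$ regular diagrams. By \eqref{e:mc} and Proposition \ref{p:diag}, $\E[Q_Z(f_n)^m]$ tends to the number of pairings of $[m]$, which is the $m$th moment of $\mathcal N(0,1)$. The method of moments gives the CLT. For general $Z$, apply this to $Z^K$ and let $K\to\infty$, using \eqref{e:trunc} with $p=2$.

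\smallskip
\emph{Proof of} (i)$\to$(iii). For fixed $K$, the sequence $Q_{X^K}(f_n)$ is bounded in $L^6$, by \eqref{e:mc} and $|T_\sigma|\leq1$. Its fourth powers are therefore uniformly integrable. Since
\[
Q_X(f_n)^4\leq8\,Q_{X^K}(f_n)^4+8\,\big(Q_X(f_n)-Q_{X^K}(f_n)\big)^4,
\]
relation \eqref{e:trunc} with $p=4$ shows that the variables $Q_X(f_n)^4$ are uniformly integrable too. Convergence in law then implies convergence of fourth moments.\qed

\subsection{Proof of Theorem \ref{t:free}}
The implications (ii)'$\to$(i)'$\to$(iii)' hold by definition, and (iii)'$\to$(iv)' is Proposition \ref{p:free}.

\smallskip
\emph{Proof of} (iv)'$\to$(ii)'. By \eqref{e:mf} and Proposition \ref{p:diag}, $\ph(R_Z(f_n)^m)$ tends to the number of non-crossing regular diagrams. A regular diagram is non-crossing exactly when its pairing of the rows is non-crossing and paired rows are matched in reverse order. The limit is therefore the number of non-crossing pairings of $[m]$, which is the $m$th moment of $\mathcal S(0,1)$.\qed

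\section{Thresholds in the free case}

It is asked in \cite[Section 5]{NPPS} how far the lower bound on the fourth moment of the entries can be reduced. In the free case, \eqref{e:free} gives explicit values. Recall that $\ph(Y^4)\geq1$ for every standardized $Y$.

\begin{prop}
Put $t_2=3/2$, $t_3=6/5$, and $t_d=1$ for $d\geq4$. Theorem \ref{t:free} remains true under the hypothesis $\ph(Y^4)>t_d$. For $d\in\{2,3\}$, the implication {\rm(iii)'$\to$(ii)'} fails whenever $\ph(Y^4)\leq t_d$.
\end{prop}

\begin{proof}
Write $m_k=\|M_k\|^2$, $A=\sum_{k=1}^{d-1}m_k$ and $B=\sum_{k=1}^dD_k$. Exchanging $(u,v)$ with $(w,w')$ in \eqref{e:square} gives $m_k=m_{d-k}$. The same exchange for the kernels $f(j,\cdot)$, summed over $j$, gives $D_k=D_{d+1-k}$. Also $kD_k\leq m_k$: on the support of $M_k$, the $k$ conditions $u_k=v_l$, $l\in[k]$, are mutually exclusive, and each contributes $D_k$ to $m_k$.

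For $d=2$ we get $B=2D_1\leq2A$, and for $d=3$ we get $B=2D_1+D_2\leq\frac54A$. For $d\geq4$ we get $B\leq A$, by adding
\[
D_1+D_d\leq m_1+m_{d-1},\qquad D_2+D_{d-1}\leq m_2,\qquad D_k\leq m_k\quad(3\leq k\leq d-2).
\]
In all cases $(2-t_d)B\leq A$. If $\ph(Y^4)>t_d$, then \eqref{e:free} yields $\ph(R_Y(f)^4)-2\geq c\,\delta(f)^2$ with $c>0$ independent of $f$. This proves (iii)'$\to$(iv)', the only step in which the hypothesis was used.

Now let $d\in\{2,3\}$ and $\ph(Y^4)\leq t_d$. The kernel that is constant on the orderings of $[d]$ and zero elsewhere has $m_k=kD_k=\binom dk^{-1}$. Hence $(2-t_d)B=A$, and its fourth moment is at most $2$. The kernel that is constant off the diagonals of $[n]^d$ has $m_k\to1$ and $D_k\to0$ as $n\to\infty$, so its fourth moment exceeds $2$ for large $n$. The admissible kernels on $[n]^d$ form a connected sphere, so some $f$ has $\ph(R_Y(f)^4)=2$. The constant sequence $f$, extended by zero, satisfies (iii)'. It violates (ii)', because $\ph(R_S(f)^4)=2+A>2$ for semicircular $S$.
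\end{proof}

\begin{rmk}
For $d\geq4$, this disagrees with the strict inequality $s_d>1$ asserted for the threshold in \cite[Theorem 5.2]{NPPS}. The argument there defines $s_d$ as the least element of a subset of $(1,2]$, without showing that a least element exists.
\end{rmk}

\end{document}
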